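\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\FOP}{\textnormal{FOP}}
\newcommand{\VC}{\textnormal{VC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}
\title{Higher-order stable regularity in every uniformity}
\author{Claude}
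\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a hereditary property of $3$-uniform hypergraphs has regular decompositions whose irregular triads lie over few triples of vertex classes if and only if it omits the functional order property. We prove the corresponding theorem for $k$-uniform hypergraphs for every $k\geq 3$: the irregular cells can be confined to a small set determined by the partitions of arity at most $k-2$ if and only if the property omits $\FOP_{k-1}$. In that case all other cells can be made $\e$-homogeneous, with only polynomially many labels on the $(k-1)$-sets. We also extend the Terry--Wolf structure theorem for subsets of $\F_p^n$ from quadratic factors to factors of every degree $d<p$, using $O(\log(1/\e))$ polynomials of degree $d$. The proofs are based on Terry's method of corner graphs and quasirandom blow-ups.
\end{abstract}

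\maketitle

\section{Introduction}

This paper concerns the location of the irregular cells in a regular decomposition of a hypergraph. For graphs the picture is well understood. Half graphs show that irregular pairs cannot be avoided in Szemer\'edi's regularity lemma, and by the following theorem they are the only obstruction. Here and below, a set is \emph{$\e$-homogeneous} if the relevant density on it lies in $[0,\e]\cup[1-\e,1]$.

\begin{theorem}[Malliaris--Shelah \cite{MS}]\label{thm:MS}
Let $G$ be a sufficiently large graph with no vertices $u_1,\dots,u_m,v_1,\dots,v_m$ such that $u_iv_j$ is an edge exactly when $i\leq j$. Then $G$ has an equipartition into $\e^{-O_m(1)}$ classes, all pairs of which are $\e$-homogeneous.
\end{theorem}

Terry and Wolf \cite{TWhyp,TWarith} found a ternary counterpart of the half graph, called the functional order property. Its model theory in all arities was developed by Abd Aldaim, Conant and Terry \cite{ACT}. Throughout the paper we fix an integer $k\geq 3$ and write $d=k-1$.

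\begin{definition}\label{def:fop}
A relation $E\subseteq X_1\times\dots\times X_k$ \emph{has $m$-$\FOP_d$} if for every $\Gamma:[m]^d\to[m]$ there are elements $x_{i,a}\in X_i$, for $i\in[k]$ and $a\in[m]$, such that
$$
(x_{1,a_1},\dots,x_{k,a_k})\in E\quad\Longleftrightarrow\quad \Gamma(a_1,\dots,a_d)\leq a_k.
$$
A $k$-graph has $m$-$\FOP_d$ if its edge relation does. A subset $S$ of an abelian group has $m$-$\FOP_d$ if the relation $x_1+\dots+x_k\in S$ does. A hereditary $k$-graph property \emph{omits $\FOP_d$} if for some $m$, none of its members has $m$-$\FOP_d$.
\end{definition}

The original definition lets only one of the $k$ sequences depend on $\Gamma$. The two versions agree up to a change of $m$, as one sees by placing all functions $\Gamma$ side by side along one coordinate.

A regular decomposition of a $3$-graph partitions both the vertices and the pairs. It has \emph{linear error} if, for almost all triples of vertex classes, \emph{every} triad on that triple is regular.

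\begin{theorem}[Terry--Wolf \cite{TWhyp}]\label{thm:TW}
A hereditary $3$-graph property admits linear error if and only if it omits $\FOP_2$.
\end{theorem}

The companion paper \cite{TWarith} treats subsets of $\F_p^n$ without $m$-$\FOP_2$. It produces a quadratic factor whose inhomogeneous atoms all lie inside a small proportion of the linear atoms. These results leave the following problem open.

\begin{problem}\label{prob:main}
Does $\FOP_{k-1}$ govern the irregular cells of $k$-graphs in the same way when $k\geq 4$? Is there a matching structure theorem for subsets of $\F_p^n$ in degrees $d\geq 3$?
\end{problem}

Several nearby results hold in every uniformity. Ackerman, Freer and Patel \cite{AFP} and Chernikov and Starchenko \cite{CS} proved regularity lemmas for hypergraphs which are stable in the classical sense. That hypothesis is much stronger than omitting $\FOP_d$, and vertex partitions then suffice. Chernikov and Towsner \cite{CT1} showed that under the weaker hypothesis of bounded $\VC_d$-dimension most cells are homogeneous, with no control on where the others lie. Other forms of higher-arity stability are studied in \cite{CT2,CT3}, and the recent papers \cite{GSW,ST} address the sizes of regular partitions. To our knowledge, Problem \ref{prob:main} has not been resolved for any $k\geq4$.

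We answer both questions affirmatively. Precise definitions are in Section \ref{sec:reg}. In brief, for $\ba=(a_1,\dots,a_{k-1})$, an \emph{$\ba$-decomposition} splits the vertices into $a_1$ classes and gives each $j$-set one of $a_j$ labels, for $2\leq j\leq k-1$. The \emph{cell} of a $k$-set records the labels of all its proper subsets. Its \emph{base} records only the labels of its subsets of size at most $k-2$. For $k=3$, cells correspond to triads and bases to triples of vertex classes. Put $\langle\ba\rangle=a_2\cdots a_{k-1}$.

\begin{definition}\label{def:error}
A hereditary $k$-graph property $\calH$ \emph{admits lower-order error} if for all $\e>0$ and $\delta:\N\to(0,1]$ there is $T$ such that every sufficiently large $H\in\calH$ has an $\ba$-decomposition, with all $a_j\leq T$, in which all but an $\e$-fraction of the $k$-sets lie in bases containing only $(\e,\delta(\langle\ba\rangle))$-regular cells.
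\end{definition}

For $k=3$ this is linear error, up to minor differences of convention. Our main result is the following characterization.

\begin{theorem}\label{thm:main}
For every $k\geq3$ and every hereditary $k$-graph property $\calH$, the following are equivalent.
\begin{enumerate}
\item $\calH$ omits $\FOP_{k-1}$.
\item $\calH$ admits lower-order error.
\item There is $C$ such that for all $0<\e\leq 1/2$, $\eta>0$ and $\delta:\N\to(0,1]$ there is $T$ with the following property. Every sufficiently large $H\in\calH$ has a $\delta(\langle\ba\rangle)$-equitable $\ba$-decomposition, with all $a_j\leq T$ and
$$
a_{k-1}=\lceil\e^{-C}\rceil,
$$
in which all but an $\eta$-fraction of the $k$-sets lie in bases containing only $\e$-homogeneous cells.
\end{enumerate}
\end{theorem}

In (3), the number of top-level labels is polynomial, as in Theorem \ref{thm:MS}, and depends on neither $\eta$ nor $\delta$. This appears to be new for $k=3$ as well. Terry \cite{Tvc,Tgrowth} obtained a polynomial pairs partition for $3$-graphs of bounded $\VC_2$-dimension, but without linear error.

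We turn to the arithmetic statement. The \emph{atoms} of a tuple $P=(P_1,\dots,P_s)$ of polynomials on $\F_p^n$ of degree at most $d$ are the fibers of $P$. Its \emph{lower atoms} are the fibers of the subtuple consisting of the polynomials of degree less than $d$. Uniformity, defined in Section \ref{sec:reg}, is the usual analytic form of high rank.

\begin{theorem}\label{thm:groups}
For every $m$ there is $C$ such that the following holds. Let $d\geq2$, let $p>d$ be prime, and let $0<\e\leq1/2$, $\eta>0$ and $\delta:\N\to(0,1]$. There is $T$ such that if $n$ is sufficiently large and $S\subseteq\F_p^n$ does not have $m$-$\FOP_d$, then some $\delta(s)$-uniform tuple of $s\leq T$ polynomials of degree at most $d$ satisfies the following.
\begin{enumerate}
\item At most $C\log_p(1/\e)$ of the polynomials have degree $d$.
\item All but an $\eta$-fraction of $\F_p^n$ lies in lower atoms containing only atoms which are $\e$-homogeneous for $S$.
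\end{enumerate}
\end{theorem}

Our method comes from Terry's study of the size of the pairs partition \cite{Tgrowth}, which builds on \cite{Tvc,TWhyp}. For upper bounds, one begins with a much too fine decomposition and compares the labels on one face with the possible ways of completing that face to a cell. A pattern in this \emph{corner graph} yields all of its blow-ups in the hypergraph. The corner graph is therefore tame, and a theorem about graphs tells us which labels to merge. For lower bounds, one blows up a bipartite graph along a quasirandom coloring.

In \cite{Tgrowth} the labels are merged by means of a packing lemma, which controls most of the resulting cells. We use the good sets of Malliaris and Shelah \cite{MS} instead. They control all corners except those which are already defective in the initial decomposition, and the defects can be made much rarer than a single merged cell. Almost every base then has no bad cell at all. For Theorem \ref{thm:groups} the labels must be merged along a subspace. To do this we adapt Conant's argument \cite{Conant} that the approximate stabilizers of a stable set become subgroups at a suitable scale.

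We do not improve the bounds on the lower levels, which are inherited from the general regularity lemmas, and we do not treat $p\leq d$. Nor do we characterize the stronger notions of binary and zero error from \cite{TWhyp}. For $k\geq4$ there are also intermediate notions.

\begin{problem}
Given $1\leq j<k-2$, characterize the hereditary $k$-graph properties whose irregular cells can be confined to a small set determined by the labels of sets of size at most $j$.
\end{problem}

\subsection{Outline}
Section \ref{sec:reg} defines decompositions and states the two regularity lemmas we use. Section \ref{sec:stable} shows how to merge points with respect to a stable family of sets. Section \ref{sec:tools} develops corner graphs and blow-ups in a form that applies to both hypergraphs and groups. Section \ref{sec:UB} constructs the decompositions in Theorems \ref{thm:main}(3) and \ref{thm:groups}, and Section \ref{sec:LB} gives the lower bound construction. Section \ref{sec:end} completes the proof of Theorem \ref{thm:main}.

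\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\mu$ for the uniform probability measure on a finite set. Expectations are uniform unless stated otherwise. For a subset $S$ of a ground set $U$, put $S^{[1]}=S$ and $S^{[0]}=U\setminus S$. For a number or function $f$, put $f^{[1]}=f$ and $f^{[0]}=1-f$. Let $\calI$ be the family of nonempty proper subsets of $[k]$.

Given finite sets $X_i$, write $X_I=\prod_{i\in I}X_i$. A \emph{cylinder intersection} in $X_I$ is a set $\bigcap_{i\in I}C_i$, where membership in $C_i$ does not depend on coordinate $i$. For $f:X_I\to\mathbb{R}$, let
$$
\|f\|_\square=\max\{|\E f\one_C|: C\text{ a cylinder intersection}\}.
$$
By writing functions as averages of their level sets, we get $|\E fu|\leq\|f\|_\square$ whenever $u$ is a product of $[0,1]$-valued functions, each of which ignores at least one coordinate.

\section{Regularity}\label{sec:reg}

This section fixes our terminology for decompositions and records the two external theorems on which the upper bounds rest.

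\subsection{Regular decompositions}

Given a partition of a set $V$, a subset of $V$ is \emph{crossing} if it meets each class at most once.

\begin{definition}
An \emph{$\ba$-decomposition} of $V$ consists of an equipartition $V=V_1\cup\dots\cup V_{a_1}$ and a label $\chi(S)\in[a_{|S|}]$ for each crossing set $S$ with $2\leq|S|\leq d$. We also put $\chi(\{v\})=i$ for $v\in V_i$.
\end{definition}

Two crossing sets \emph{agree up to level $j$} if they meet the same vertex classes and the class-preserving bijection between them preserves the labels of all nonempty subsets of size at most $j$. We use the following equivalence classes.
\begin{itemize}
\item For $2\leq j\leq k$, a \emph{$j$-polyad} is a class of crossing $j$-sets under agreement up to level $j-1$. A \emph{cell} is a $k$-polyad.
\item For $2\leq j\leq d$, the \emph{part} of a crossing $j$-set is its class under agreement up to level $j$.
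\item A \emph{base} is a class of crossing $k$-sets under agreement up to level $k-2$.
\end{itemize}
We identify the crossing $j$-sets which meet $j$ given vertex classes with the product of those classes. A subset $P$ of a polyad $Q$ is \emph{$(\delta,\rho)$-regular in $Q$} if
$$
\big||P\cap C|-\rho|Q\cap C|\big|\leq\delta|Q|
$$
for every cylinder intersection $C$ in this product.

\begin{definition}
A decomposition is \emph{$\delta$-equitable} if for all $2\leq j\leq d$, every $j$-polyad $Q$ and every $\alpha\in[a_j]$, the members of $Q$ with label $\alpha$ form a $(\delta,1/a_j)$-regular subset of $Q$.

A cell $c$ is \emph{$(\e,\delta)$-regular} for a $k$-graph $H$ if the following hold.
\begin{enumerate}
\item $E(H)\cap c$ is $(\e,\rho)$-regular in $c$ for some $\rho\in[0,1]$.
\item If $S$ is a subset of a member of $c$ and $2\leq|S|\leq d$, then the part of $S$ is $(\delta,1/a_{|S|})$-regular in the polyad of $S$.
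\end{enumerate}
\end{definition}

We start from the regular approximation lemma.

\begin{theorem}[R\"odl--Schacht \cite{RS}]\label{thm:RAL}
For all $\nu>0$, $t_0\geq k$ and $\delta':\N^d\to(0,1]$ there is $T$ such that the following holds for every $k$-graph $H$ on a sufficiently large number $n$ of vertices. There are a $\delta'(\ba)$-equitable $\ba$-decomposition, with $a_1\geq t_0$ and all $a_j\leq T$, and a $k$-graph $G$ on $V(H)$, such that $|E(G)\triangle E(H)|\leq\nu n^k$ and, for every cell $c$, the set $E(G)\cap c$ is $(\delta'(\ba),\rho(c))$-regular in $c$ for some $\rho(c)\in[0,1]$.
\end{theorem}

In \cite{RS}, regularity is phrased in terms of densities on large cylinder intersections, which implies the form used here. The bound $a_1\geq t_0$ follows by requiring almost all $k$-sets to be crossing. A divisibility condition on $n$ is also imposed there. It is removed by deleting boundedly many vertices and reinserting them with arbitrary labels. This changes counts of $j$-sets by $O(n^{j-1})$, while each $j$-polyad has $\Omega(n^j)$ members when $\delta'$ is small.

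\subsection{Polynomial factors}

Let $e_p(t)=e^{2\pi it/p}$, and let $\|\cdot\|_{U^j}$ be the Gowers norms on $\F_p^n$. These are nondecreasing in $j$, and the Gowers--Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:GCS}
\Big|\E_{x_1,\dots,x_j}f(x_1+\dots+x_j)\prod_{i=1}^ju_i\Big|\leq\|f\|_{U^j}
\end{equation}
whenever each $u_i$ is a complex function with $|u_i|\leq1$ which ignores $x_i$.

\begin{definition}
A tuple $P=(P_1,\dots,P_s)$ of nonconstant polynomials is \emph{$\delta$-uniform} if for each nonzero $c\in\F_p^s$ we have $\|e_p(c\cdot P)\|_{U^j}\leq\delta$, where $j=\max\{\deg P_i:c_i\neq0\}$.
\end{definition}

By Fourier inversion, each fiber of a $\delta$-uniform tuple has measure within $\delta$ of $p^{-s}$. The next statement combines the strong decomposition theorem of \cite{BFL} (see also \cite{BFHHL}) with the fact that high rank implies uniformity \cite{GT,TZ}.

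\begin{theorem}\label{thm:arith}
Let $p>d$ be prime. For all $\nu>0$ and $\delta':\N\to(0,1]$ there is $T$ such that the following holds for all sufficiently large $n$ and all $S\subseteq\F_p^n$. There are a $\delta'(s)$-uniform tuple $P$ of $s\leq T$ polynomials of degree at most $d$, and functions $f_2,f_3:\F_p^n\to[-1,1]$, with
$$
\one_S=\E[\one_S\mid P]+f_2+f_3,\qquad\|f_2\|_{U^{d+1}}\leq\delta'(s),\qquad\|f_3\|_2\leq\nu.
$$
\end{theorem}

\section{Homogeneity and stability}\label{sec:stable}

Corner graphs will be stable only after small sets are disregarded. This section works with a measured notion of stability and proves two merging lemmas for it. Throughout, $\calS$ is a family of subsets of a finite set $U$.

\begin{definition}
A \emph{tree of height $\tau$} in $\calS$ is a choice of $S_v\in\calS$ for each binary string $v$ of length less than $\tau$. Its \emph{leaves} are the sets
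$$
L_t=\bigcap_{i=0}^{\tau-1}S_{t_1\dots t_i}^{[t_{i+1}]},\qquad t\in\{0,1\}^\tau.
$$
We call $\calS$ \emph{$(\tau,\xi)$-stable} if every tree of height $\tau$ in $\calS$ has a leaf of measure at most $\xi$.
\end{definition}

Trees are related to half graphs by the following classical result.

\begin{fact}[Hodges {\cite[Lemma 6.7.9]{Hodges}}]\label{fact:hodges}
Let $\tau=2^{m+2}$, and let $R$ be a $\{0,1\}$-valued function of two variables. Suppose that elements $u_t$, for $t\in\{0,1\}^\tau$, and $b_v$, for $v\in\{0,1\}^{<\tau}$, satisfy $R(u_t,b_{t_1\dots t_i})=t_{i+1}$ for all $t$ and all $i<\tau$. Then among them there are $u'_1,\dots,u'_m$ and $b'_1,\dots,b'_m$ with $R(u'_i,b'_j)=1$ exactly when $i\leq j$.
\end{fact}

A nonempty set $Y\subseteq U$ is \emph{$\kappa$-good} if $\min\{|Y\cap S|,|Y\setminus S|\}<\kappa|Y|$ for every $S\in\calS$. The next two lemmas follow the argument of \cite{MS}.

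\begin{lemma}\label{lem:good}
Let $0<\kappa<1$. If $\calS$ is $(\tau,\xi)$-stable and $\kappa^\tau\mu(Y)>\xi$, then $Y$ has a $\kappa$-good subset of measure at least $\kappa^\tau\mu(Y)$.
\end{lemma}
\begin{proof}
Otherwise, every subset of $Y$ of at least this measure is split by some member of $\calS$ into two pieces of relative measure at least $\kappa$. Splitting $\tau$ times, starting from $Y$, gives a tree whose leaves all have measure at least $\kappa^\tau\mu(Y)>\xi$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $0<\gamma<1/6$, and suppose $\calS$ is $(\tau,\xi)$-stable with $\xi<\gamma^{\tau+1}$. For each integer $\ell\geq\gamma^{-\tau-2}$ there are probability measures $\pi_1,\dots,\pi_\ell$ on $U$, with average $\mu$, such that
$$
\min\{\pi_j(S),1-\pi_j(S)\}\leq3\gamma\qquad\text{for all }j\in[\ell]\text{ and }S\in\calS.
$$
\end{lemma}
\begin{proof}
Repeated use of Lemma \ref{lem:good} gives disjoint $\gamma$-good sets $Y_1,\dots,Y_r$, each of measure at least $\gamma^{\tau+1}$, whose union has measure at least $1-\gamma$. Since $r\leq\gamma^{-\tau-1}\leq\gamma\ell$,
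$$
\sum_{i=1}^r\Big\lfloor\frac{\ell\mu(Y_i)}{1-2\gamma}\Big\rfloor\geq\ell(1+\gamma)-r\geq\ell.
$$
So there is a map $\iota:[\ell]\to[r]$ which takes each value $i$ at most $\ell\mu(Y_i)/(1-2\gamma)$ times. Let $\mu_j$ be the uniform probability measure on $Y_{\iota(j)}$. Then
$$
\omega=\mu-\frac{1-2\gamma}{\ell}\sum_{j=1}^\ell\mu_j
$$
is a nonnegative measure of mass $2\gamma$. The measures $\pi_j=(1-2\gamma)\mu_j+\omega$ have the required properties.
\end{proof}

When $\calS$ is translation invariant, the pieces can be taken to be cosets. For the translates of a single stable set this is due to Terry and Wolf \cite{TWstable}, and with polynomial index to Conant \cite{Conant}. We need one subspace that works for a whole family, under our measured hypothesis.

\begin{lemma}\label{lem:subspace}
Let $p$ be an odd prime, $U=\F_p^r$, $0<\gamma\leq1/2$ and $K=(16\tau+3)^\tau$. Suppose $\calS$ is closed under translation and is $(\tau,\xi)$-stable with $\xi<\gamma^K$. Then there is a subspace $W$ of index at most $\gamma^{-K}$ such that every coset of $W$ is $\gamma$-homogeneous for every $S\in\calS$.
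\end{lemma}
\begin{proof}
For $S\in\calS$ let $D_S(x)=\mu(S\triangle(S+x))$, so that $D_S(x+y)\leq D_S(x)+D_S(y)$. Define
$$
\beta_0=\gamma,\qquad w_i=\beta_i(\beta_i/100)^{2\tau},\qquad\beta_{i+1}=w_i\beta_i/2.
$$
Since $\beta_i\leq1/2$, we have $\beta_{i+1}\geq\beta_i^{16\tau+3}$. Hence $\beta_\tau\geq\gamma^K>\xi$.

\begin{claim}
For some $i<\tau$, no value $D_S(x)$ lies in $[w_i,\beta_i/2]$.
\end{claim}
\begin{proof}
Suppose $D_S(x)\in[w_i,\beta_i/2]$, and let $\mu(Y)\geq\beta_i$. By averaging, some translate $Z$ of $S\triangle(S+x)$ has $\mu(Y\cap Z)\geq w_i\beta_i$. Also $\mu(Y\setminus Z)\geq\beta_i/2\geq w_i\beta_i$. Now $Z$ is the symmetric difference of two members of $\calS$. One of them must therefore split $Y$ into two pieces of measure at least $w_i\beta_i/2=\beta_{i+1}$. If this were possible for every $i<\tau$, we could build a tree with all leaves of measure at least $\beta_\tau>\xi$.
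\end{proof}

Fix such an $i$, and put $\beta=\beta_i$, $w=w_i$ and $\kappa=\beta/100$. As $2w\leq\beta/2$, each set $W_S=\{x:D_S(x)<w\}$ is closed under addition, and so is a subspace. Let $W=\bigcap_{S\in\calS}W_S$, and let $r_0$ be its codimension.

We have $\kappa^\tau\geq\beta_{i+1}>\xi$, so Lemma \ref{lem:good} gives a $\kappa$-good set $Y$ with $\mu(Y)\geq\kappa^\tau$. Let $y,y'$ be independent uniform elements of $Y$. Since $Y$ is good for all translates of $S$,
$$
\E\, D_S(y-y')=\E_{v\in U}\Pr[\one_S(y+v)\neq\one_S(y'+v)]\leq2\kappa.
$$
Outside $W_S$ we have $D_S>\beta/2$, so $\Pr[y-y'\in W_S]\geq0.96$. Thus some coset of $W_S$ contains at least $0.96|Y|$ points of $Y$.

Choose a basis $\phi_1,\dots,\phi_{r_0}$ of the linear forms vanishing on $W$, in which each form vanishes on some $W_S$. Each $\phi_j(y)$ takes one value with probability at least $0.96$. Its entropy, with natural logarithms, is therefore at most $0.17+0.04\log p\leq\frac12\log p$. By subadditivity of entropy,
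$$
\log|Y|\leq\log|W|+\tfrac12r_0\log p=\log|U|-\tfrac12r_0\log p.
$$
It follows that $p^{r_0}\leq\kappa^{-2\tau}\leq1/\beta_{i+1}\leq\gamma^{-K}$.

Finally, let $\theta_1,\dots,\theta_{p^{r_0}}$ be the densities of a set $S\in\calS$ on the cosets of $W$. Then
$$
p^{-r_0}\sum_j2\theta_j(1-\theta_j)=\E_{x\in W}D_S(x)<w.
$$
So every $j$ satisfies $\min\{\theta_j,1-\theta_j\}\leq2\theta_j(1-\theta_j)<w\kappa^{-2\tau}=\beta\leq\gamma$.
\end{proof}

\section{Tools}\label{sec:tools}

In Subsection \ref{ss:models} we isolate the information supplied by Theorems \ref{thm:RAL} and \ref{thm:arith}. In Subsection \ref{ss:corner} we define corner graphs and prove that they are stable when $\FOP_d$ is omitted. Subsection \ref{ss:blowup} provides the blow-ups used for the lower bound.

\subsection{Models and counting}\label{ss:models}

\begin{definition}\label{def:model}
Let $X=X_1\times\dots\times X_k$ be finite. A \emph{$\delta$-uniform labeling} of $X$ is a family of maps $\chi_I:X_I\to A_I$, for $I\in\calI$, into finite sets, such that
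$$
\big\|\one[\chi_I=\alpha]-1/|A_I|\big\|_\square\leq\delta\qquad\text{for all }I\in\calI\text{ and }\alpha\in A_I.
$$
We write $A=\prod_{I\in\calI}A_I$ and $\chi(x)=(\chi_I(x_I))_{I\in\calI}$.

A \emph{$\delta$-model} of $E\subseteq X$ is a $\delta$-uniform labeling together with functions $\rho:A\to[0,1]$ and $g,h:X\to[-1,1]$ such that
$$
\one_E=\rho\circ\chi+g+h\qquad\text{and}\qquad\|g\|_\square\leq\delta.
$$
An element $\alpha\in A$ is \emph{$\zeta$-clean} if $\E\big[|h|\one[\chi=\alpha]\big]\leq\zeta/|A|$.
\end{definition}

Choose $x_{i,a}\in X_i$ independently and uniformly for $(i,a)\in[k]\times[m]$. A \emph{face of type $I\in\calI$} is a set $F=\{(i,a_i):i\in I\}$. Write $A_F=A_I$ and $\chi_F=\chi_I((x_{i,a_i})_{i\in I})$.

\begin{lemma}[Counting]\label{lem:count}
Suppose the labeling is $\delta$-uniform. Let $\varphi$ be a $[0,1]$-valued function of the variables indexed by a set $J\subseteq[k]\times[m]$. Let $\calF$ be a set of faces, none contained in $J$, and let $\alpha_F\in A_F$ for $F\in\calF$. Then
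$$
\Big|\E\Big[\varphi\prod_{F\in\calF}\one[\chi_F=\alpha_F]\Big]-\E[\varphi]\prod_{F\in\calF}\frac1{|A_F|}\Big|\leq|\calF|\delta.
$$
\end{lemma}
\begin{proof}
Take a largest $F\in\calF$ and fix the variables outside $F$. Every other factor, including $\varphi$, ignores some variable of $F$. So replacing $\one[\chi_F=\alpha_F]$ by $1/|A_F|$ changes the expectation by at most $\delta$. Now repeat.
\end{proof}

The next lemma turns a pattern of labels into a pattern in $E$.

\begin{lemma}[Embedding]\label{lem:embed}
Let $0<\gamma\leq1/2$ and
\begin{equation}\label{eq:zeta}
0<\zeta\leq\gamma^{m^k}/(2m^k).
\end{equation}
Consider a $\delta$-model of $E$, where $\delta$ is sufficiently small in terms of $k,m,\gamma$ and $|A|$. Let $\Gamma_I:[m]^I\to A_I$, for $I\in\calI$, and $\sigma:[m]^k\to\{0,1\}$ be arbitrary maps. Put $\alpha(a)=(\Gamma_I(a_I))_{I\in\calI}$. Suppose that for every $a\in[m]^k$, the element $\alpha(a)$ is $\zeta$-clean and $\rho(\alpha(a))^{[\sigma(a)]}\geq\gamma$. Then there are $x_{i,a}\in X_i$ with
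$$
\one_E(x_{1,a_1},\dots,x_{k,a_k})=\sigma(a)\qquad\text{for all }a\in[m]^k.
$$
\end{lemma}
\begin{proof}
Choose the elements at random as above, and write $x_a=(x_{1,a_1},\dots,x_{k,a_k})$. Put
$$
f_a=\one_E^{[\sigma(a)]}(x_a),\qquad\rho_a=\rho(\alpha(a))^{[\sigma(a)]}.
$$
Let $L$ be the indicator of the event that every face gets the label prescribed by the maps $\Gamma_I$. Let $N$ be the number of faces, and let $w=\prod_F|A_F|^{-1}\geq|A|^{-m^k}$. Lemma \ref{lem:count} gives $\E L\geq w-N\delta$.

When $L=1$ we have $f_a-\rho_a=\pm(g+h)(x_a)$. Ordering $[m]^k$ and telescoping,
$$
\E\Big[L\prod_af_a\Big]-\E[L]\prod_a\rho_a=\sum_a\pm\,\E\Big[(g+h)(x_a)\,L\prod_{a'<a}\rho_{a'}\prod_{a'>a}f_{a'}\Big].
$$
Consider the term indexed by $a$. Each face indicator in $L$, and each $f_{a'}$ with $a'\neq a$, ignores one of the $k$ variables in $x_a$. So $g$ contributes at most $\delta$ in absolute value. The contribution of $h$ is at most $\E[|h(x_a)|L]$ in absolute value. Apply Lemma \ref{lem:count} with $\varphi=|h(x_a)|\one[\chi(x_a)=\alpha(a)]$ and with all faces not contained in $\{(i,a_i):i\in[k]\}$. This gives
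$$
\E[|h(x_a)|L]\leq\frac{\zeta}{|A|}\cdot w|A|+N\delta.
$$
Altogether,
$$
\E\Big[L\prod_af_a\Big]\geq\gamma^{m^k}(w-N\delta)-m^k(\zeta w+(N+1)\delta).
$$
By \eqref{eq:zeta} this is positive for small $\delta$. So some choice of the elements has all $f_a=1$.
\end{proof}

\subsection{Corner graphs and encodings}\label{ss:corner}

The following construction is the $k$-ary form of the one in \cite{Tgrowth,Tvc,TWhyp}. Given a model and $\zeta>0$, write $A=A^-\times U\times B$, where
$$
A^-=\prod_{\emptyset\neq I\subsetneq[d]}A_I,\qquad U=A_{[d]},\qquad B=\prod_{I\in\calI,\ k\in I}A_I.
$$
The elements of $B$ are called \emph{corners}. Put $R=\one[\rho\geq1/2]$.

\begin{definition}
The \emph{corner graph over $q\in A^-$} is the coloring of $U\times B$ in which $(u,b)$ has color $R(q,u,b)$ if $(q,u,b)$ is $\zeta$-clean, and has color $*$ otherwise. A corner $b$ is \emph{clean over $q$} if at most $\zeta|U|$ of the pairs $(u,b)$ have color $*$. Let
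$$
\calS_q=\big\{\{u\in U:R(q,u,b)=1\}:b\text{ is clean over }q\big\}.
$$
\end{definition}

\begin{proposition}\label{prop:corner}
Let $\gamma,\zeta,\delta$ be as in Lemma \ref{lem:embed}, and let $\tau=2^{m+2}$. If $E$ does not have $m$-$\FOP_d$, then every $\delta$-model of $E$ satisfies the following.
\begin{enumerate}
\item $|\rho(\alpha)-R(\alpha)|<\gamma$ for every $\zeta$-clean $\alpha\in A$.
\item $\calS_q$ is $(\tau,2^\tau\zeta)$-stable for every $q\in A^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma:[m]^d\to[m]$ be arbitrary, and put $\sigma(a)=\one[\Gamma(a_1,\dots,a_d)\leq a_k]$. We show that if either conclusion fails then Lemma \ref{lem:embed} realizes $\sigma$. Since $\Gamma$ is arbitrary, this contradicts the hypothesis on $E$.

If (1) fails, some $\zeta$-clean $\alpha$ has $\rho(\alpha)\in[\gamma,1-\gamma]$. We may then take each $\Gamma_I$ to be constant with value $\alpha_I$.

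If (2) fails, there are corners $b_v$, clean over $q$, which define a tree whose leaves all have measure more than $2^\tau\zeta$. The set of $u$ for which some $(u,b_v)$ has color $*$ has measure less than $2^\tau\zeta$. Choose a point outside this set in each leaf. Fact \ref{fact:hodges} gives $u'_1,\dots,u'_m$ and $b'_1,\dots,b'_m$ such that all $(q,u'_i,b'_j)$ are $\zeta$-clean and $R(q,u'_i,b'_j)=\one[i\leq j]$. Define
$$
\Gamma_I(a_I)=\begin{cases}q_I&\text{if }I\subsetneq[d],\\ u'_{\Gamma(a_1,\dots,a_d)}&\text{if }I=[d],\\ (b'_{a_k})_I&\text{if }k\in I.\end{cases}
$$
Then $\alpha(a)=(q,u'_{\Gamma(a_1,\dots,a_d)},b'_{a_k})$ is $\zeta$-clean and $\rho(\alpha(a))^{[\sigma(a)]}\geq1/2$. So Lemma \ref{lem:embed} applies.
\end{proof}

\subsection{Blow-ups}\label{ss:blowup}

Definition \ref{def:fop} does not ask for distinct vertices. The next lemma shows that a property which does not omit $\FOP_d$ still contains all blow-ups of half graphs.

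\begin{lemma}\label{lem:blowup}
Suppose the hereditary property $\calH$ does not omit $\FOP_d$. For all $\Gamma:[n]^d\to[M]$ and $t:[n]\to[M]$, there is $H\in\calH$ with vertex set $[k]\times[n]$ in which $\{(1,a_1),\dots,(k,a_k)\}$ is an edge exactly when $\Gamma(a_1,\dots,a_d)\leq t(a_k)$.
\end{lemma}
\begin{proof}
We may assume $t$ is nondecreasing. The condition for an edge then reads $\Gamma_0(a_1,\dots,a_d)\leq a_k$ for some $\Gamma_0:[n]^d\to[n+1]$. For large $m$, extend $\Gamma_0$ to $\Gamma':[m]^d\to[m]$ by making each new entry, independently, equal to $1$ with probability $1/2$ and uniformly random otherwise. A \emph{slice} of $\Gamma'$ is obtained by fixing one coordinate. Since $d\geq2$, with probability tending to $1$ the map $\Gamma'$ is onto, any two parallel slices differ, and every slice contains a $1$.

Realize such a $\Gamma'$ by vertices $x_{i,a}$ in a member of $\calH$. If $i\neq j$, then $x_{i,a}$ and $x_{j,b}$ occupy different positions in some edge, so they are distinct. If $a\neq b$, then $x_{i,a}$ and $x_{i,b}$ have different links, so they are distinct too. Take the subhypergraph induced on the $x_{i,a}$ with $a\leq n$.
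\end{proof}

\section{Upper Bounds}\label{sec:UB}

We now apply the merging lemmas to corner graphs, first for hypergraphs and then for subsets of $\F_p^n$.

\subsection{Hypergraphs}

\begin{proposition}\label{prop:UB}
If no member of $\calH$ has $m$-$\FOP_d$, then $\calH$ satisfies Theorem \ref{thm:main}(3) with $C=(2^{m+2}+2)\log_2(40k)$.
\end{proposition}
\begin{proof}
Fix $\e,\eta$ and $\delta$. Set
$$
\tau=2^{m+2},\qquad\gamma=\frac{\e}{20k},\qquad\ell=\lceil\e^{-C}\rceil\geq\gamma^{-\tau-2}.
$$
Choose $\zeta>0$ satisfying \eqref{eq:zeta} and
\begin{equation}\label{eq:zeta2}
2^\tau\zeta<\gamma^{\tau+1},\qquad(k+1)\zeta\ell^k\leq\gamma\eta/4.
\end{equation}
Let $H\in\calH$ have $n$ vertices, with $n$ large. Apply Theorem \ref{thm:RAL} with $\nu=\zeta^3/(2k^k)$, with $t_0\geq2k^2/\eta$, and with $\delta'=\delta'(\ba)$ sufficiently small in terms of $\ba$ and all of the preceding data. We obtain a decomposition, a $k$-graph $G$ and numbers $\rho(c)$. At most an $\eta/2$-fraction of the $k$-sets are not crossing.

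On any $k$ vertex classes, the decomposition gives a $\delta'$-uniform labeling. This follows by summing the inequality that defines equitability over all polyads. By Lemma \ref{lem:count}, every choice of $k$ classes and of labels defines a cell, whose size is $(1\pm\gamma/4)N$, where
$$
N=(n/a_1)^k\prod_{j=2}^da_j^{-\binom kj}.
$$
The cells in a base $\beta$ are thus indexed by $[a_d]^k$, where coordinate $i$ is the label of the $d$-subset which omits the $i$th vertex. Let $Q_1(\beta),\dots,Q_k(\beta)$ be the polyads of these $d$-subsets. They depend only on $\beta$. A \emph{line in direction $i$} is a set of $a_d$ cells in one base which differ only in coordinate $i$.

Call a cell \emph{clean} if it contains at most $\zeta N/2$ members of $E(G)\triangle E(H)$. Call a line \emph{clean} if all but at most a $\zeta$-fraction of its cells are clean. Put $R(c)=\one[\rho(c)\geq1/2]$, and let $d_H(c)$ be the density of $H$ on $c$.

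\begin{claim}\label{cl:measures}
Every clean cell $c$ has $|d_H(c)-R(c)|\leq2\gamma$. Moreover, for each $d$-polyad $Q$ there are probability measures $\pi_{Q,1},\dots,\pi_{Q,\ell}$ on $[a_d]$, with average $\mu$, such that the following holds. On every clean line in direction $i$ of a base $\beta$, the variance of $R$ under each $\pi_{Q_i(\beta),j}$ is at most $3\gamma$.
\end{claim}
\begin{proof}
Let $X_1,\dots,X_d$ be the vertex classes of $Q$, and let $X_k$ be the union of all other classes. Give the vertices of $X_1,\dots,X_d$ trivial labels, label each vertex of $X_k$ by its class, and use the labels of the decomposition on larger sets. For large $n$ this labeling is $\delta'$-uniform. The elements of $A$ correspond to the cells which involve $X_1,\dots,X_d$. With $g=\one_G-\rho\circ\chi$ and $h=\one_H-\one_G$, we obtain a $\delta'$-model of the edge relation of $H$ on $X_1\times\dots\times X_k$.

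Since $|X|/|A|=(1+o(1))N$, clean cells are $\zeta$-clean in this model. A clean cell has $|d_H(c)-\rho(c)|\leq\delta'+\zeta\leq\gamma$. The first assertion now follows from Proposition \ref{prop:corner}(1).

The polyad $Q$ determines an element $q\in A^-$. A clean line in direction $i$ of a base $\beta$ with $Q_i(\beta)=Q$ has the form $\{(q,u,b):u\in[a_d]\}$, where $b$ is clean over $q$. By Proposition \ref{prop:corner}(2) and \eqref{eq:zeta2}, Lemma \ref{lem:merge} applies to $\calS_q$ and supplies the measures.
\end{proof}

We next discard a few bases. The number of cells is $\binom{a_1}{k}(n/a_1)^k/N\geq(n/k)^k/N$, and at most $2\nu n^k/(\zeta N)$ cells are not clean. So at most a $\zeta^2$-fraction of the cells are not clean. By Markov's inequality, in each direction at most a $\zeta$-fraction of the cells lie on lines which are not clean.

Call a cell \emph{defective} if it is not clean or if one of the $k$ lines through it is not clean. At most a $(k+1)\zeta$-fraction of the cells are defective. Call a base \emph{exceptional} if more than a $\gamma\ell^{-k}$-fraction of its cells are defective. By \eqref{eq:zeta2}, at most an $\eta/4$-fraction of the bases are exceptional. The sizes of any two bases are within a factor $2$ of each other. Hence all but an $\eta$-fraction of the $k$-sets lie in bases which are not exceptional.

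\begin{claim}\label{cl:product}
Suppose $\beta$ is not exceptional. Let $j_1,\dots,j_k\in[\ell]$, and let $\pi=\bigotimes_{i=1}^k\pi_{Q_i(\beta),j_i}$, viewed as a measure on the cells of $\beta$. Then $\E_{c\sim\pi}d_H(c)$ is within $(8k+3)\gamma$ of $0$ or $1$.
\end{claim}
\begin{proof}
Each factor of $\pi$ is pointwise at most $\ell\mu$. So the defective cells have $\pi$-measure at most $\gamma$. By Claim \ref{cl:measures}, for each $i$ the expected variance of $R$ along a line in direction $i$ is at most $4\gamma$. The Efron--Stein inequality \cite{ES,Steele} bounds the variance of a function of independent variables by the sum of these expected conditional variances. Hence $\operatorname{Var}_\pi R\leq4k\gamma$. As $R$ is $\{0,1\}$-valued, it is constant outside a set of $\pi$-measure at most $8k\gamma$. Finally, $\E_\pi|d_H-R|\leq3\gamma$ by Claim \ref{cl:measures}.
\end{proof}

It remains to turn the measures into labels. Keep the vertex classes and all labels on sets of size less than $d$, so that the bases and the $d$-polyads do not change. Independently, give each crossing $d$-set with polyad $Q$ and old label $u$ the new label $j\in[\ell]$ with probability $a_d\pi_{Q,j}(u)/\ell$. These probabilities sum to $1$ because the measures $\pi_{Q,j}$ have average $\mu$.

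Fix $Q$, $j$ and a cylinder intersection $Z$. By equitability, the expected number of members of $Q\cap Z$ with new label $j$ is within $a_d\delta'|Q|$ of $|Q\cap Z|/\ell$. There are $2^{O(n^{d-1})}$ triples $(Q,j,Z)$, and $|Q|=\Omega(n^d)$. By Hoeffding's inequality and a union bound, the new decomposition is $2a_d\delta'$-equitable with probability $1-o(1)$. We may assume $\delta'$ was chosen with $2a_d\delta'\leq\delta(a_2\cdots a_{d-1}\ell)$.

Now consider the new cell given by $\beta$ and $j_1,\dots,j_k$, and let $\pi$ be the corresponding product measure. Its expected size and its expected number of edges of $H$ are
$$
(a_d/\ell)^k\,\E_{c\sim\pi}|c|\qquad\text{and}\qquad(a_d/\ell)^k\,\E_{c\sim\pi}\big[|c|\,d_H(c)\big].
$$
The first quantity is $\Omega(n^k)$. Changing one label changes either count by at most $n$, so both have variance $O(n^{d+2})=o(n^{2k})$. There are boundedly many new cells, and $|c|=(1\pm\gamma/4)N$ for every old cell $c$. Therefore, with probability $1-o(1)$, every new cell has density within $2\gamma$ of the corresponding $\E_{c\sim\pi}d_H(c)$. Since $(8k+5)\gamma\leq\e$, Claim \ref{cl:product} shows that every new cell in a base which is not exceptional is $\e$-homogeneous.
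\end{proof}

\subsection{Subsets of $\F_p^n$}

In this setting the labels are derivatives of polynomials, and the corner graph contains the translates of the sets which describe $S$ inside its lower atoms.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Put $\tau=2^{m+2}$, $K=(16\tau+3)^\tau$, $C=3K$ and $\gamma=\e/4$. Choose $\zeta$ satisfying \eqref{eq:zeta} and $2^\tau\zeta<\gamma^{K+1}$. Apply Theorem \ref{thm:arith} with $\nu=\eta\zeta^2/4$ and with $\delta'=\delta'(s)$ sufficiently small in terms of $s$ and the preceding data. In particular, we require $\delta'(s)\leq\delta(s')$ for all $s'\leq s$.

Subtracting constants, assume $P(0)=0$. Write $P=(P^{\rm low},P^{\rm top})$, where $P^{\rm top}$ consists of the $r$ polynomials of degree $d$. Accordingly write $\F_p^s=\Lambda\times U$ with $U=\F_p^r$. Let $f(\lambda,u)$ be the density of $S$ on the atom $\{P=(\lambda,u)\}$.

We first build a model of the relation $x_1+\dots+x_k\in S$ on $(\F_p^n)^k$. For $I\subseteq[k]$ define
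$$
\chi_I(x_I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}P\Big(\sum_{j\in J}x_j\Big).
$$
This is an $|I|$-fold derivative of $P$. It therefore takes values in the subspace $A_I\subseteq\F_p^s$ of vectors supported on the coordinates $i$ with $\deg P_i\geq|I|$. In particular $\chi_{[k]}=0$, $A_{[d]}=U$ and $A_{\{k\}}=\F_p^s$. Also $\chi_\emptyset=0$, so M\"obius inversion gives
\begin{equation}\label{eq:mobius}
P(x_1+\dots+x_k)=\sum_{I\in\calI}\chi_I(x_I).
\end{equation}

Let $I\in\calI$, and let $c\in A_I$ be nonzero. The function $e_p(c\cdot\chi_I)$ is the product of $e_p(c\cdot P(\sum_{j\in I}x_j))$ and unimodular functions which each ignore a coordinate. By \eqref{eq:GCS}, its correlation with any cylinder intersection is at most $\|e_p(c\cdot P)\|_{U^{|I|}}$. This is at most $\delta'$, by uniformity and the monotonicity of the Gowers norms. Fourier inversion on $A_I$ now shows that the labeling is $\delta'$-uniform. Put
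$$
\rho(\alpha)=f\Big(\sum_{I\in\calI}\alpha_I\Big),\qquad g(x)=f_2(x_1+\dots+x_k),\qquad h(x)=f_3(x_1+\dots+x_k).
$$
By \eqref{eq:GCS} and \eqref{eq:mobius}, this is a $\delta'$-model. We use its corner graph over $q=0$. For a corner $b$, let $\Sigma b\in\F_p^s$ be the sum of its components.

Call $\lambda\in\Lambda$ \emph{typical} if
$$
\E\big[|f_3|\one[P^{\rm low}=\lambda]\big]\leq\frac{\zeta^2}{2|\Lambda|}.
$$
At most a $2\nu/\zeta^2=\eta/2$ fraction of $\Lambda$ is not typical. Each lower atom has measure at most $2/|\Lambda|$, so the corresponding lower atoms have total measure at most $\eta$.

\begin{claim}\label{cl:translate}
If $\lambda$ is typical and $v\in U$, then some corner $b$ with $\Sigma b=(\lambda,v)$ is clean over $0$.
\end{claim}
\begin{proof}
Put $\psi(u,b)=|A|\,\E\big[|h|\one[\chi=(0,u,b)]\big]$. Let $\mathcal{E}_u$ be the event that $\chi_I=0$ for all $I\subsetneq[d]$ and $\chi_{[d]}=u$. By Lemma \ref{lem:count}, $\Pr[\mathcal{E}_u]\leq2|B|/|A|$. This event depends only on $x_1,\dots,x_d$, so it is independent of $x_1+\dots+x_k$. Hence \eqref{eq:mobius} gives
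$$
\sum_{b:\,\Sigma b=(\lambda,v)}\psi(u,b)=|A|\Pr[\mathcal{E}_u]\,\E\big[|f_3|\one[P=(\lambda,v+u)]\big].
$$
The map $\Sigma:B\to\F_p^s$ is linear and onto, so the sum has $|B|p^{-s}$ terms. Averaging over these $b$ and over $u\in U$, we obtain
$$
\E_b\E_u\psi(u,b)\leq2|\Lambda|\,\E\big[|f_3|\one[P^{\rm low}=\lambda]\big]\leq\zeta^2.
$$
Choose $b$ with $\E_u\psi(u,b)\leq\zeta^2$. Then $\psi(u,b)>\zeta$ for at most $\zeta|U|$ values of $u$, as required.
\end{proof}

Let $S_\lambda=\{u:f(\lambda,u)\geq1/2\}$. If $\Sigma b=(\lambda,v)$, then $\{u:R(0,u,b)=1\}=S_\lambda-v$. By Claim \ref{cl:translate}, the family of all translates of the sets $S_\lambda$, for typical $\lambda$, is contained in $\calS_0$. It is therefore $(\tau,2^\tau\zeta)$-stable by Proposition \ref{prop:corner}(2). Let $W\leq U$ be the subspace given by Lemma \ref{lem:subspace}, and let $r_0$ be its codimension. Then $p^{r_0}\leq\gamma^{-K}\leq\e^{-C}$.

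Choose a linear surjection $\phi:U\to\F_p^{r_0}$ with kernel $W$, and put
$$
P^*=(P^{\rm low},\phi\circ P^{\rm top}).
$$
A nontrivial combination of the components of $\phi\circ P^{\rm top}$ is a nontrivial combination of those of $P^{\rm top}$. So $P^*$ is $\delta'$-uniform. It has the same lower atoms as $P$, and it satisfies (1).

For (2), fix a typical $\lambda$ and a coset of $W$. Claim \ref{cl:translate} with $v=0$, together with Proposition \ref{prop:corner}(1), shows that $|f(\lambda,u)-\one_{S_\lambda}(u)|<\gamma$ for all but at most $\zeta|U|$ values of $u$. The exceptions form at most a $\zeta\gamma^{-K}\leq\gamma$ fraction of the coset. Since the coset is $\gamma$-homogeneous for $S_\lambda$, the average of $f(\lambda,\cdot)$ on it is within $3\gamma$ of $0$ or $1$. For small $\delta'$, every atom of $P$ has measure $(1\pm\gamma/4)p^{-s}$. So the density of $S$ on the corresponding atom of $P^*$ is within $4\gamma=\e$ of $0$ or $1$.
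\end{proof}

\section{Lower Bounds}\label{sec:LB}

Following the lower bound constructions of \cite{Tgrowth}, we blow up a bipartite graph, here a long half graph, along a quasirandom coloring. The bases of a bounded decomposition cannot detect the coloring, so many of them meet the boundary of the half graph. A typical cell on that boundary is irregular.

\begin{proposition}\label{prop:LB}
If $\calH$ does not omit $\FOP_d$, then $\calH$ does not admit lower-order error.
\end{proposition}
\begin{proof}
Put
$$
\theta=\frac1{20k^k},\qquad\e=\frac{\theta^2}5,\qquad\delta(s)=2^{-k-4}\theta^2s^{-2^k}.
$$
Suppose that some $T$ satisfies Definition \ref{def:error} for these parameters. Let $M=10T$, and let $n$ be a large multiple of $M$. Take disjoint $n$-element sets $X_1,\dots,X_k$, and put $X'=X_1\times\dots\times X_d$. By Hoeffding's inequality and a union bound, a random map $\Gamma:X'\to[M]$ satisfies
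\begin{equation}\label{eq:quasi}
\big\|\one[\Gamma=u]-1/M\big\|_\square=o(1)\qquad\text{for all }u\in[M]
\end{equation}
with high probability. Fix such a map, and a map $t:X_k\to[M]$ with equal fibers. Lemma \ref{lem:blowup} gives $H\in\calH$ on $X_1\cup\dots\cup X_k$ in which $(x,z)\in X'\times X_k$ is an edge exactly when $\Gamma(x)\leq t(z)$.

Consider a decomposition of $H$ as in Definition \ref{def:error}. Its vertex classes need not respect the sets $X_i$. Let $\Omega$ be the set of $(x,z)\in X'\times X_k$ which lie in bases containing only regular cells. Then $|\Omega|\geq(1-k^k\e)n^k$.

Choose $x\in X'$ uniformly, and then choose $z$ uniformly subject to $t(z)=\Gamma(x)$. Thus $(x,z)$ has probability $Mn^{-k}\one[\Gamma(x)=t(z)]$. The base of $(x,z)$ is determined by labels of sets of size at most $d-1$. For fixed $z$, each of these labels ignores a coordinate of $x$. So $\{x:(x,z)\in\Omega\}$ is a disjoint union of boundedly many cylinder intersections. By \eqref{eq:quasi},
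\begin{equation}\label{eq:omega}
\Pr[(x,z)\in\Omega]\geq1-k^k\e-o(1).
\end{equation}
Also by \eqref{eq:quasi}, each $z\in X_k$ is chosen with probability $(1+o(1))/n$.

For crossing $x$ let $P(x)$ be its part, and let $V(z)$ be the vertex class of $z$. Define
\begin{align*}
P^-(x)&=\{x'\in P(x)\cap X':\Gamma(x')\leq\Gamma(x)\},\\
P^+(x)&=\{x'\in P(x)\cap X':\Gamma(x')\geq\Gamma(x)\},\\
V^-(z)&=\{z'\in V(z)\cap X_k:t(z')<t(z)\},\\
V^+(z)&=\{z'\in V(z)\cap X_k:t(z')\geq t(z)\}.
\end{align*}

\begin{claim}\label{cl:middle}
There is $(x,z)\in\Omega$ with $\Gamma(x)=t(z)$ such that $|P^\pm(x)|\geq\theta|P(x)|$ and $|V^\pm(z)|\geq\theta|V(z)|$ for both signs.
\end{claim}
\begin{proof}
Fix a part $P$, and consider those $x\in P\cap X'$ with $|P^-(x)|<\theta|P|$. They all belong to $P^-(x_0)$, where $x_0$ is one of them with the largest value of $\Gamma$. So there are at most $\theta|P|$ of them. Summing over the parts, this event has probability at most $\theta k^d$. The same bound holds for $P^+$.

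In the same way, at most $\theta kn$ vertices $z$ have $|V^+(z)|<\theta|V(z)|$. For $V^-$, the strict inequality costs at most one fiber of $t$ in each vertex class, so the bound is $\theta kn+Tn/M$. Together with \eqref{eq:omega}, the total probability of failure is at most
$$
k^k\e+2\theta k^d+2\theta k+T/M+o(1)<1.\qedhere
$$
\end{proof}

Fix such a pair $(x,z)$, and let $c$ be its cell. Then $c$ is $(\e,\delta(\langle\ba\rangle))$-regular. View $c$ as a subset of the product $W=W_1\times\dots\times W_k$ of its vertex classes, where $W_k=V(z)$. Put
$$
\kappa=\prod_{\substack{I\in\calI,\ |I|\geq2\\ k\in I}}\frac1{a_{|I|}},\qquad\kappa'=\prod_{\substack{I\subseteq[d]\\ |I|\geq2}}\frac1{a_{|I|}},\qquad\omega=2^k\delta(\langle\ba\rangle).
$$
Since $\kappa\kappa'\geq\langle\ba\rangle^{-2^k}$, we have $\omega\leq\theta^2\kappa\kappa'/16$. We claim that for all $Y\subseteq P(x)$ and $Z\subseteq W_k$,
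\begin{equation}\label{eq:local}
|c\cap(Y\times Z)|=\kappa|Y||Z|\pm\omega|W|,\qquad|P(x)|=(\kappa'\pm\omega)|W_1|\cdots|W_d|.
\end{equation}

Indeed, the indicator of $c\cap(Y\times Z)$ is the product of $\one_Y\one_Z$ and one label indicator for each $I$ in the product defining $\kappa$. Replace these label indicators by $1/a_{|I|}$ in order of decreasing $|I|$. At the step for $I$, fix the coordinates outside $I$. The other factors then define the intersection of the polyad of that face with a cylinder intersection. So the regularity of $c$ bounds the error in this step by $\delta(\langle\ba\rangle)|W|$. The estimate for $|P(x)|$ is proved in the same way.

It follows from \eqref{eq:local} that $|c|\leq(\kappa\kappa'+2\omega)|W|$. If $|Y|\geq\theta|P(x)|$ and $|Z|\geq\theta|W_k|$, it also follows that
$$
|c\cap(Y\times Z)|\geq(\theta^2\kappa\kappa'-2\omega)|W|\geq\tfrac12\theta^2|c|.
$$
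By Claim \ref{cl:middle}, this applies to the cylinder intersections $P^-(x)\times V^+(z)$ and $P^+(x)\times V^-(z)$. As $\Gamma(x)=t(z)$, the first consists of edges of $H$ and the second contains no edge. Since $E(H)\cap c$ is $(\e,\rho)$-regular in $c$ for some $\rho$, we get
$$
(1-\rho)\theta^2/2\leq\e\qquad\text{and}\qquad\rho\,\theta^2/2\leq\e.
$$
Adding these gives $\e\geq\theta^2/4$, a contradiction.
\end{proof}

\section{Putting it all together}\label{sec:end}

The three implications in the main theorem are now available.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:UB} shows that (1) implies (3). If a cell $c$ is $\e$-homogeneous, then $E(H)\cap c$ is $(\e,0)$-regular or $(\e,1)$-regular in $c$. In a $\delta$-equitable decomposition, such a cell is therefore $(\e,\delta)$-regular. Taking $\eta=\e$, we see that (3) implies (2). Finally, Proposition \ref{prop:LB} shows that (2) implies (1).
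\end{proof}

\end{document}
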